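\documentclass{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:6and11}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\N}{N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\Om}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\SSS}{\mathcal S}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\kk}{\mathbf k}

\begin{document}

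\title{$\Q$-curves, Heegner points and the equation $x^4-dy^2=z^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modular method for $x^4-dy^2=z^p$ is obstructed by the trivial solution, whose Frey curve has complex multiplication by $\Z[\sqrt{-2}]$. For $p\equiv5,7\pmod 8$, the known way around this obstruction needs a non-zero central $L$-value. Root numbers force these values to vanish when $d>0$ and $2$ does not split in $\Q(\sqrt d)$. We remove the obstruction for every such prime $p\ge7$ and every square-free $d\neq1,-2$ with $d\not\equiv3\pmod9$. The proof is a $3$-adic Chabauty argument at a Heegner point, carried out for all $p$ at once. As an application we solve $x^4-6y^2=z^p$ and $x^4-11y^2=z^p$ for all primes $p>19$.
\end{abstract}

\maketitle

\section*{Introduction}

The modular method attaches to each primitive solution of a generalized Fermat equation $Ax^p+By^q=Cz^r$ a newform from a finite list, and then tries to rule out the members of that list. A trivial solution, valid for every exponent, gives a member which no local computation can rule out. Often this member has complex multiplication (CM). One must then show that a curve without CM is not congruent modulo $p$ to a given CM curve. When $p$ is inert in the CM field, this is an instance of the non-split Cartan case of Serre's uniformity problem.

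We consider the equation
\begin{equation}\label{eq:main}
x^4-dy^2=z^p,
\end{equation}
with $d\ne1$ square-free. A solution $(a,b,c)$ is \emph{primitive} if its entries are pairwise coprime, and \emph{trivial} if $abc=0$. Its Frey curve (see \cite{Ell,DJ}) is the $\Q$-curve
\[
E_{a,b}:\ y^2=x^3+4ax^2+2(a^2+b\sqrt d)x
\]
over $K=\Q(\sqrt d)$. The curve $E_{1,0}$ has $j=8000$ and CM by $\Z[\sqrt{-2}]$.

Ellenberg \cite{Ell}, following Darmon and Merel \cite{DM}, excludes congruences with CM curves by means of a rank zero quotient of a twisted modular Jacobian. At inert primes such a quotient exists for large $p$ if $d<0$ \cite{Ell}, or if $d>0$ and $2$ splits in $K$ \cite{LF}. Pacetti and Villagra Torcomian showed that for all other real fields the relevant central values vanish \cite[Proposition 4.1]{PV2}. Their theorems for $d=6,10,11,19$ therefore assume $p\equiv1,3\pmod8$. Can the other half of the primes be reached without a quotient of rank zero?

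We show that they can, with a bound on $p$ that does not depend on $d$. The proof has three steps.
\begin{itemize}
\item Kolyvagin's method gives rank \emph{one} in each eigenspace where a Heegner point survives. This yields a bilinear relation between the logarithms of the Heegner point and of the point given by a solution.
\item A $3$-isogeny expresses the logarithm of the Heegner point, modulo $3$, as a tangent vector. The relation becomes a statement about modular forms modulo $3$.
\item A theta series of genus two turns that statement into one about the representations of $p$ as a sum of two norms from $\Z[\sqrt{-2}]$. We refute the latter using Dickson's list of subgroups of $\PGL_2(\F_p)$.
\end{itemize}
No estimate for $L$-values or heights is needed, and neither is a prime of multiplicative reduction.

Section~\ref{sec:obstruction} fixes the notation. Sections~\ref{sec:relation} and~\ref{sec:three} contain the first two steps. Section~\ref{sec:norms} is elementary and deals with sums of two norms. Section~\ref{sec:kernel} constructs the theta kernel and completes the proof, and Section~\ref{sec:examples} gives the applications. Our main results are the following.

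\begin{thmA}
Let $d\neq1,-2$ be square-free with $d\not\equiv3\pmod 9$, and let $p\ge7$ be a prime with $p\equiv5,7\pmod8$. Let $a,b\in\Q^\times$. Suppose that $\bar\rho_{E_{a,b},p}\simeq\bar\rho_{E_{1,0},p}\otimes\xi$ as representations of $\Gal_K$, for some character $\xi:\Gal_\Q\to\overline\F_p^\times$. Then $d=6$ and $b/a^2=\pm20/49$. In particular $E_{a,b}$ has complex multiplication.
\end{thmA}

\begin{thmB}
Let $p>19$ be prime. The only non-trivial primitive solutions of $x^4-6y^2=z^p$ are $(\pm7,\pm20,1)$, and $x^4-11y^2=z^p$ has none.
\end{thmB}

Our argument does not cover $d\equiv3\pmod9$ (see Remark~\ref{rem:three}), and it says nothing about newforms without CM.

Rank one quotients of modular Jacobians were used by Dogra and Le Fourn \cite{DLF} for quadratic Chabauty, a method which has settled individual non-split Cartan curves (most recently in \cite{HLLMP,Jas}). For other signatures, CM forms are discarded for large $p$ in \cite{CPV}, assuming Darmon's large image conjecture. Turcas \cite{Tur} deduces an ineffective form of Serre's uniformity from the Bombieri--Lang conjecture. He also reports an announcement by Alp\"oge of proofs of Vojta's conjecture and of uniformity for $p>2^{2^{2^{20}}}[K:\Q]^4$. These would give our conclusions only for extremely large $p$, and we do not use them.

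Several of our ingredients have known sources. The gap between rank and dimension that we exploit is the one behind elliptic curve Chabauty \cite{Bru}. The second step is an elementary version, modulo $3$, of the formula of Bertolini, Darmon and Prasanna \cite{BDP}; congruences for logarithms of Heegner points were also used by Kriz and Li \cite{KL}. The kernel comes from the doubling method \cite{Gar} and the gluing of Frey and Kani \cite{FK}. The walk on quaternions in Section~\ref{sec:norms} is Linnik's (see \cite{EMV}).

\section{The obstruction in the modular method}\label{sec:obstruction}

Let $(a,b,c)$ be a primitive solution of \eqref{eq:main}. In \cite{PV1,PV2} a Hecke character $\chi$ of $K$ is constructed such that $\rho_{E_{a,b},p}\otimes\chi$ extends to $\Gal_\Q$. Its order is a power of $2$, and $\chi^2$ is the restriction of a character of $\Gal_\Q$. If the extension is residually absolutely irreducible, it is congruent to a newform of level divisible only by primes dividing $2d$. Suppose this newform is a Galois conjugate of the one attached to $(\pm1,0,1)$. The conjugates of $\chi$ are odd powers of $\chi$, so we are in the situation of the following theorem.

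\begin{thm}\label{thm:main}
Let $d\neq1,-2$ be square-free with $d\not\equiv3\pmod 9$, and let $p\ge7$ be a prime with $p\equiv5,7\pmod8$. Let $a,b\in\Q^\times$. Suppose that $\bar\rho_{E_{a,b},p}\simeq\bar\rho_{E_{1,0},p}\otimes\xi$ as representations of $\Gal_K$, for some character $\xi:\Gal_\Q\to\overline\F_p^\times$. Then $d=6$ and $b/a^2=\pm20/49$.
\end{thm}

The proof occupies Sections~\ref{sec:relation} to~\ref{sec:kernel}, where we keep these hypotheses.

Put $F=\Q(\pi)$ and $\Om=\Z[\pi]$, with $\pi^2=-2$, and write $\N$ for the norm. The prime $p$ is inert in $F$, while $3=\alpha\bar\alpha$ with $\alpha=1+\pi$. Fix an embedding $\overline\Q\subset\CC_3$ under which $\alpha$ is not a unit. Let $v$ be the valuation with $v(3)=1$, and let $W$ be the ring of Witt vectors of $\overline\F_3$.

Consider the family
\[
E_s:\ y^2=x^3+4x^2+2(1+s)x,\qquad j(E_s)=\frac{64(5-3s)^3}{(1+s)^2(1-s)},
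\]
with the subgroup $C=\langle(0,0)\rangle$. It identifies $X_0(2)$ over $\Z[1/2]$ with the $s$-line, the cusps being $s=\pm1$. The quotient $E_s/C$ is the twist of $E_{-s}$ by $-2$. So the Atkin--Lehner involution is $s\mapsto-s$, and there is an isogeny $\varphi:E_s\to E_{-s}$ with kernel $C$, on which Galois acts through the quadratic character of $F$. We identify $\mathrm{End}(E_0)$ with $\Om$ by the action on differentials. Then $C=E_0[\pi]$, and $\alpha$ reduces to the Frobenius endomorphism up to sign.

The $3$-division polynomial of $E_0$ is $(3x^2+4x+2)(x^2+4x-2)$. The first factor gives the kernels of $\alpha$ and $\bar\alpha$. For the roots $-2\pm\sqrt6$ of the second, V\'elu's formulas give isogenies over $\Q(\sqrt6)$
\begin{equation}\label{eq:velu}
E_0\longrightarrow E_{7,\pm20}:\ y^2=x^3+28x^2+2(49\pm20\sqrt6)x
\end{equation}
preserving $(0,0)$. The targets have parameters $\pm s_1$, where
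\[
s_1=20\sqrt6/49,\qquad u_1:=s_1^2=2400/2401\equiv6\pmod9.
\]

The curve $E_{a,b}$ is the twist by $a$ of $E_s$, with $s=b\sqrt d/a^2$. Put $u=s^2\in\Q^\times$. After changing $\xi$, we have an isomorphism of $\Gal_K$-modules
\[
\iota:E_0[p]\otimes\xi\longrightarrow E_s[p].
\]
Here $\xi$ is at most quadratic on $\Gal_K$, as one sees from determinants. We must prove that $u=u_1$.

\section{Heegner points and a bilinear relation}\label{sec:relation}

Let $X$ be the compactified coarse moduli scheme of triples $(E,C,\phi)$, where $C\subset E$ has order $2$ and $\phi:\Om/p\to E[p]$ is a group isomorphism taken modulo $\F_p^\times$. It is smooth over $\Z[1/2p]$ and has two geometric components, distinguished by the Weil pairing. Let $J=\mathrm{Pic}^0(X)$.

The group $\PGL(\Om/p)\simeq\PGL_2(\F_p)$ acts on $X$ on the right. It commutes with the Hecke operators $T_\ell$ for $\ell\nmid2p$, with $U_2$, and with the involution $w$ given by division by $C$. The Hecke operators $T_\ell$ and $w$ exchange the components exactly when $\ell$, respectively $2$, is not a square modulo $p$. Let
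\[
G=(\Om/p)^\times/\F_p^\times\subset\PGL(\Om/p),
\]
a cyclic group of order $p+1$, whose action we write on the left. In $G$ we have $\bar\alpha=\alpha^{-1}$ and $\pi^2=1$.

Choose an $\Om$-linear $\phi_0:\Om/p\to E_0[p]$, and define two points and a divisor by
\[
P=(E_0,C,\phi_0),\qquad Q=(E_s,C,\iota\phi_0),\qquad Z=Q+w\pi Q .
\]
Note that $wP=\pi P$. Define $\varrho:\Gal_\Q\to\PGL(\Om/p)$ by $\tau\phi_0=\phi_0\varrho(\tau)$. By the theory of complex multiplication, $\varrho(\Gal_F)=G$, the other elements of the image invert $G$, and $\ker\varrho$ cuts out the ring class field $H$ of conductor $p$.

\begin{lemma}\label{lem:galois}
For all $\tau\in\Gal_\Q$ we have $\tau P=P\varrho(\tau)$ and $\tau Z=Z\varrho(\tau)$.
\end{lemma}

\begin{proof}
The first formula is clear, and so is $\tau Q=Q\varrho(\tau)$ for $\tau\in\Gal_K$. Let $\tau\notin\Gal_K$. Since $\xi$ is a character of $\Gal_\Q$, both $\tau\iota\tau^{-1}$ and $\varphi\iota\pi$ are isomorphisms of $\Gal_K$-modules $E_0[p]\otimes\xi\to E_{-s}[p]$. These modules are absolutely irreducible, because $K\ne F$ and $\varrho(\Gal_{KF})$ has order at least $4$. So the two maps are proportional, which says that $\tau Q=(w\pi Q)\varrho(\tau)$. The lemma follows, as $w\pi$ is an involution commuting with the image of $\varrho$.
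\end{proof}

We send a point of $X$ to $J\otimes\Q$ by subtracting a cusp on the same component. By the Manin--Drinfeld theorem this does not depend on the cusp, and it commutes with Galois and with all the operators above.

Let $M$ be the $W$-module of modular forms of weight $2$ on $X$, viewed as differentials, and let $S\subset M$ be the cusp forms. The $3$-adic logarithm of $J$ attaches to a divisor $D$ an element $\log D\in\Hom(S,\CC_3)$. Operators act on such functionals by transposition. For an element $\K\in M\otimes M$ and functionals $A,B$, we write $\K(A,B)=(A\otimes B)(\K)$.

Call $\K\in M\otimes_WM$ a \emph{kernel} if it is invariant under the diagonal action of $G$ and $(T_\ell\otimes1)\K=(1\otimes T_\ell)\K$ for all $\ell\nmid2p$. Over $\CC_3$ a kernel is a sum of components $\K_f\in M_f\otimes M_f$, where $M_f$ runs over the simultaneous eigenspaces of the $T_\ell$. Call $\K$ \emph{admissible} if $\K_f=0$ unless $f$ is a cuspidal newform of even level.

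Let $R=\Z_3[G][T_3]$, with the involution $r\mapsto r^*$ that inverts $G$ and fixes $T_3$. Given an admissible kernel, let $[A,B]$ be the linear form $r\mapsto\K(rA,B)$ on $R$. Linear forms on $R$ make up an $R$-module, and
\[
[rA,B]=r[A,B]=[A,r^*B].
\]

We use the following case of Nekov\'a\v r's extension \cite[Theorem 3.2]{Nek} of the theorems of Kolyvagin and of Bertolini and Darmon.

\begin{thm}[Nekov\'a\v r]\label{thm:nek}
Let $A_f/\Q$ be the abelian variety of a newform $f$ of weight $2$ and trivial character without CM, and let $\psi$ be a character of $\Gal(H/F)$. Suppose that the image of $P$ under some $\Q$-homomorphism $J\to A_f$ has a non-zero $\psi$-component in $A_f(H)\otimes\overline\Q$. Then the $(f,\psi)$-eigenspace of $A_f(H)\otimes\overline\Q$ has dimension one.
\end{thm}

\begin{prop}\label{prop:relation}
For every admissible kernel, $[\log Z,\log P]=[\log P,\log Z]$.
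\end{prop}

\begin{proof}
Let $f$ be a newform of even level occurring in $S$. Its level is exactly divisible by $2$, so it does not have CM. The $f$-part of $J(H)\otimes\overline\Q$ is $\Pi\otimes(A_f(H)\otimes\overline\Q)_f$, where $\Pi$ is the space of vectors of the level of $X$ in the automorphic representation of $f$. The group $G$ acts on the first factor and Galois on the second. Each character $\psi$ of $G$ occurs at most once in $\Pi$. Indeed, the local factors away from $p$ are lines, and at $p$ this is multiplicity one for the torus $F_p^\times$ \cite{Wal}.

Let $P_{f,\psi}$ and $Z_{f,\psi}$ be the components of $P$ and $Z$ for the action of the $T_\ell$ and of $G$. By Lemma~\ref{lem:galois}, $\Gal_F$ acts on both through $\psi\circ\varrho$. So Theorem~\ref{thm:nek} shows that either $P_{f,\psi}=0$, or $Z_{f,\psi}=tP_{f,\psi}$ for a scalar $t$.

Let $\tau$ be a complex conjugation. The $\overline\Q$-linear map $D\mapsto(\tau D)\varrho(\tau)^{-1}$ fixes $P$ and $Z$, commutes with the $T_\ell$, and inverts $G$. Hence in the first case $P_{f,\psi^{-1}}=0$ too, and in the second $Z_{f,\psi^{-1}}=tP_{f,\psi^{-1}}$ with the same $t$. In both cases
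\[
Z_{f,\psi}\otimes P_{f,\psi^{-1}}=P_{f,\psi}\otimes Z_{f,\psi^{-1}}.
\]
A kernel pairs the $(f,\psi)$-component only with the $(f,\psi^{-1})$-component. Taking logarithms and summing gives the result.
\end{proof}

\section{Expansions at the prime $3$}\label{sec:three}

The reduction of $E_0$ at $3$ is ordinary, with automorphism group $\pm1$. So $X\to X_0(2)$ is \'etale at the reduction of $P$. For $v(s')>0$, let $P(s')$ be the point above $s'$ in the residue disc of $P$. Then
\begin{equation}\label{eq:w}
wP(s')=\pi P(-s').
\end{equation}

\begin{lemma}\label{lem:disc}
We have $v(s)>0$, and $Q=\delta P(s)$ for some $\delta\in G$.
\end{lemma}

\begin{proof}
Let $E$ be the twist of $E_s$ by $\xi$, and consider the prime of $K$ given by $v$. On $E[p]\simeq E_0[p]$ inertia acts trivially and Frobenius has trace $-2$, whether the residue field is $\F_3$ or $\F_9$. So $E$ has good or multiplicative reduction. Suppose $v(s)\le0$. There are three cases.
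\begin{itemize}
\item If $v(s)<0$, then $v(j)>0$ and the reduction is supersingular. The trace is even and divisible by $3$, so it is $0$ or $\pm6$.
\item If $u\equiv1\pmod3$, the reduction is multiplicative, and the trace on $E[p]$ is $\pm4$ or $\pm10$.
\item If $u\equiv-1\pmod3$, the residue field is $\F_9$, where $1\pm s$ are non-squares. So the $2$-primary part of the group of points of the reduction has order $2$, and the trace is $0$ or $\pm4$.
\end{itemize}
None of these values is congruent to $-2$ modulo $p\ge7$. Thus $v(s)>0$, and $Q=P(s)\delta$ for some $\delta\in\PGL(\Om/p)$.

Take $\tau\in\Gal_{KF}$ in the decomposition group, inducing the ninth power map. Then $\varrho(\tau)=\alpha^2$. Reducing the equalities $\tau P=P\alpha^2$ and $\tau Q=Q\alpha^2$ shows that $\delta$ commutes with $\alpha^2$. Since $\alpha^4=-7-4\pi$ is non-trivial in $G$, the centralizer of $\alpha^2$ is $G$.
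\end{proof}

Expand each $\eta\in M$ on the residue disc of $P$ as $\sum_{n\ge1}A_n(\eta)s'^{\,n-1}ds'$, so that $A_n\in\Hom(M,W)$. Put
\[
Y=\log P,\qquad V=A_2,\qquad \LL(x)=Y+\sum_{n\ge1}A_{2n}\frac{x^n}{2n}.
\]
Then $\log P(s')+\log P(-s')=2\LL(s'^2)$. By \eqref{eq:w} and Lemma~\ref{lem:disc},
\begin{equation}\label{eq:logZ}
wV=\pi V,\qquad \log Z=2\delta\LL(u).
\end{equation}
Since $n-1-v(n)\ge1$ for $n\ge2$, for distinct $x,x_0\in3\Z_3$ we have
\begin{equation}\label{eq:linear}
\LL(x)-\LL(x_0)=\frac{x-x_0}2\,V',\qquad\text{with } V'\in V+3\Hom(S,W).
\end{equation}

Put $\Xi=\frac12(T_3-\alpha-\alpha^{-1})$ and $\EE=\alpha\Xi-1$. Note that $\Xi^*=\Xi$.

\begin{lemma}\label{lem:hecke}
We have $\LL(u_1)=\alpha\Xi Y$. Hence $\EE Y=\frac{u_1}2V_1$ with $V_1\equiv V\pmod3$.
\end{lemma}

\begin{proof}
The kernels of the two isogenies \eqref{eq:velu} reduce to the \'etale subgroup of order $3$, as does the kernel of $\bar\alpha$. Therefore
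\[
T_3P=\alpha P+\alpha^{-1}P+\alpha^{-1}P(s_1)+\alpha^{-1}P(-s_1).
\]
Take logarithms, and apply \eqref{eq:linear}.
\end{proof}

\begin{prop}\label{prop:dichotomy}
Suppose that $u\ne u_1$. Then, for every admissible kernel, one of the following holds.
\begin{enumerate}
\item $(\alpha^2-1)\,\Xi\,[V,V]\equiv0\pmod3$.
\item $G$ has an element $\gamma_3$ of order $3$, and $(\gamma_3-1)\,\Xi\,[V,V]\equiv0\pmod3$.
\end{enumerate}
\end{prop}

\begin{proof}
We know that $v(u)\ge1$. If $v(u)=1$, then $u\equiv d\pmod9$. As $d\not\equiv3\pmod9$, there is $u_0\in\{0,u_1\}$ such that $\epsilon=(u-u_0)/u_1$ lies in $3\Z_3$. By assumption $\epsilon\ne0$.

Write $\LL(u_0)=\beta mY$, where $(\beta,m)=(1,1)$ if $u_0=0$ and $(\beta,m)=(\alpha,\Xi)$ if $u_0=u_1$. In both cases
\begin{equation}\label{eq:asym}
m(\beta^{-1}\EE-\beta\EE^*)=(\alpha-\alpha^{-1})\,\Xi.
\end{equation}
Proposition~\ref{prop:relation} says that $\delta[\LL(u),Y]=\delta^{-1}[Y,\LL(u)]$. Substitute \eqref{eq:linear}, multiply by $4\EE\EE^*/u_1^2$, and use Lemma~\ref{lem:hecke}. With $\gamma=\delta\beta$, we obtain
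\begin{equation}\label{eq:master}
(\gamma-\gamma^{-1})\,m\,[V_1,V_1]+\epsilon\bigl(\gamma\beta^{-1}\EE\,[V',V_1]-\gamma^{-1}\beta\EE^*[V_1,V']\bigr)=0.
\end{equation}
All three brackets take values in $W$ and are congruent to $[V,V]$ modulo $3$. In particular
\begin{equation}\label{eq:invariant}
(\gamma^2-1)\,m\,[V,V]\equiv0\pmod3.
\end{equation}

If $3$ divides the order of $\gamma$, then \eqref{eq:invariant} implies (2). Otherwise the averaging idempotent $\varepsilon$ of $\langle\gamma^2\rangle$ lies in $\Z_3[G]$. It kills the first term of \eqref{eq:master}, and $\varepsilon\gamma=\varepsilon\gamma^{-1}$. Apply $\varepsilon m$ to \eqref{eq:master}, divide by $\epsilon$, and reduce modulo $3$. By \eqref{eq:invariant} we may then drop $\varepsilon$, and \eqref{eq:asym} gives (1).
\end{proof}

\begin{remark}\label{rem:three}
This is the only place where $d\not\equiv3\pmod9$ is used. The class $u\equiv3\pmod9$ contains neither $0$ nor $u_1$, and we have not been able to exclude it.
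\end{remark}

\section{Sums of two norms}\label{sec:norms}

Let $U$ and $\Lambda$ be the sets of elements of $\Om/p$ of norm $1$ and $-1$. Then $U$ is cyclic of order $p+1$ and acts simply transitively on $\Lambda$. Put $\sigma=\alpha/\bar\alpha\in U$.

\begin{lemma}\label{lem:pairs}
For each $\lambda\in\Lambda$ there are exactly four pairs $(\mu,\nu)\in\Om^2$ with $\N\mu+\N\nu=p$ and $\nu\equiv\lambda\mu\pmod p$. If $(\mu,\nu)$ is one, they are $\pm(\mu,\nu)$ and $\pm(-\bar\nu,\bar\mu)$.
\end{lemma}

\begin{proof}
Let $(\mu,\nu)$ and $(\mu',\nu')$ be two such pairs. Then $\mu\nu'-\mu'\nu$ and $\mu\bar\mu'+\nu\bar\nu'$ are divisible by $p$, and their norms add up to $p^2$. So one is $0$ and the other is $\pm p$, which leaves the four stated possibilities.

The solutions of $\N\mu+\N\nu=p$ correspond to the representations of $p$ as a sum of four squares in which two given entries have the same parity. By Jacobi's theorem there are $4(p+1)$ of them. Each has $\mu\not\equiv0\pmod p$, so every $\lambda$ occurs.
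\end{proof}

We may therefore define two even functions $e,\kappa:\Lambda\to\{0,1\}$ by
\[
e(\lambda)=0\iff\bar\alpha\mid\bar\mu\nu,\qquad\qquad\kappa(\lambda)=0\iff2\mid\mu\nu.
\]
The goal of this section is the following result.

\begin{thm}\label{thm:norms}
Regard $e$ as a function with values in $\F_3$.
\begin{enumerate}
\item The function $e$ is not invariant under $\sigma^3$.
\item If $p\equiv7\pmod{24}$ and $i\in U$ has order $4$, then $e(\lambda)+e(i\lambda)$ is not invariant under $\sigma^3$.
\item If $p\equiv2\pmod3$ and $\omega\in U$ has order $3$, then $e(\sigma^{-1}\lambda)+e(\lambda)+e(\sigma\lambda)$ is not invariant under $\omega$.
\end{enumerate}
\end{thm}

Let $L=\Z[\ii,\jj,\kk]$ be the Lipschitz quaternions, and embed $\Om$ by $\pi=\ii+\jj$. Then $\kk x=\bar x\kk$ for $x\in\Om$. To the pair $(\mu,\nu)$ attach $g=\mu+\nu\kk$, of norm $p$. Modulo $p$ it generates the left ideal $(\Om/p)(1+\lambda\kk)$. This identifies $\Lambda$ with the set of minimal left ideals of $L/p\simeq M_2(\F_p)$. The generators in $L$ of norm $p$ of such an ideal are the eight left multiples of $g$ by units.

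Right multiplication thus gives an action of $\PGL_2(\F_p)$ on $\Lambda$, in which $x\in(\Om/p)^\times$ acts as $\bar x/x\in U$. We regard $U$ as a subgroup of $\PGL_2(\F_p)$ in this way. So $\sigma$ is the class of $\bar\alpha$, and $-1$ is the class of $\pi$.

\begin{lemma}\label{lem:walk}
Let $\lambda\in\Lambda$, with pair $(\mu,\nu)$.
\begin{enumerate}
\item $e(\sigma^{-1}\lambda)=0$ if and only if $\alpha\mid\bar\mu\nu$.
\item $e(\lambda)\equiv\kappa(\lambda)+\kappa(\sigma\lambda)\pmod2$.
\item $e$ takes both values on every orbit of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e(\lambda)=0$, then one of $(\mu,\sigma\nu)$ and $(\sigma^{-1}\mu,\nu)$ is integral, and it is a pair for $\sigma\lambda$. Its product $\sigma\bar\mu\nu$ is divisible by $\alpha$. The same argument works backwards, which proves (1). It also proves (2) when $e(\lambda)=0$.

The four quaternions $1\pm\pi$ and $1\pm\pi\kk$ have norm $3$ and generate the four minimal right ideals of $L/3$. So exactly one of them, say $h$, satisfies
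\[
g\bar\alpha=hg',\qquad g'\in\Om+\Om\kk,
\]
and $g'$ belongs to $\sigma\lambda$. Since $g\bar\alpha=\mu\bar\alpha+\nu\alpha\kk$, we have $h=\alpha$ if and only if $\alpha\mid\mu$, and $h=\bar\alpha$ if and only if $\bar\alpha\mid\nu$. Hence $e(\lambda)=1$ exactly when $h=1\pm\pi\kk$. In that case
\[
3g'=\bar\alpha(\mu\pm\pi\bar\nu)+\alpha(\nu\mp\pi\bar\mu)\kk.
\]
Exactly one of $\mu,\nu$ is divisible by $\pi$, and this formula changes it by $\pi$ modulo $2$. So $\kappa$ changes, and (2) follows.

Iterating gives $g\bar\alpha^n=h_1\cdots h_ng_n$. The left side is non-zero modulo $3$, so $h_{j+1}\ne\bar h_j$. If $e$ is constant on the orbit, all the $h_j$ are therefore equal to one element $1+\pi_1$, with $\pi_1\in\{\pm\pi,\pm\pi\kk\}$. After moving along the orbit we may assume that $g_n=g$ for some $n\ge1$. Then $g\bar\alpha^ng^{-1}=(1+\pi_1)^n$, so $g\pi g^{-1}=-\pi_1$. The powers of $1+\kk$ conjugate $\pi$ to these four elements, so $g\in(1+\kk)^jF$ for some $j$. This makes $p$ a norm from $F$, which is false.
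\end{proof}

The elements of $L$ of norm $2$ generate the octahedral group $\mathfrak O\simeq S_4$ in $\PGL_2(\F_p)$. It contains $\mathfrak D=\langle1+\kk,\pi\rangle$, which is dihedral of order $8$. An element $x\in\mathfrak O$ normalizes $L$, so it acts on generators by $g\mapsto x^{-1}gx$. Put
\[
\SSS=\{\lambda\in\Lambda: e(\lambda)=e(\sigma^{-1}\lambda)\}.
\]
By Lemma~\ref{lem:walk}(3), $\SSS\neq\Lambda$.

\begin{lemma}\label{lem:symmetry}
\
\begin{enumerate}
\item $\SSS$ is stable under $\mathfrak D$, and under $\mathfrak O$ if $p\equiv1\pmod3$.
\item $\SSS$ is non-empty if $p\equiv2\pmod3$, or if $p\equiv7\pmod{24}$ and $p>7$.
\item Each element of $\mathfrak D$ sends $\kappa$ to $\kappa$ or to $1-\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=(\mu_1,\mu_2)$ and $\nu=(\nu_1,\nu_2)$ in $\Om/3=\F_3^2$, so that $\mu_1\mu_2+\nu_1\nu_2\ne0$. By Lemma~\ref{lem:walk}(1), $\lambda\in\SSS$ if and only if $\mu_2\nu_1$ and $\mu_1\nu_2$ are both zero or both non-zero. In view of the inequality, this means that they are equal, that is, $(\bar\mu,\bar\nu)\equiv\pm(\mu,\nu)\pmod 3$. Equivalently,
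\[
g\kk\equiv\pm\kk g\pmod3.
\]
The group $(L/3)^\times/\pm1\simeq S_4$ permutes the three pairs $\pm\ii,\pm\jj,\pm\kk$ by conjugation. The units of $L$ act trivially, and the permutation given by $g$ has sign $\left(\frac p3\right)$. We have shown that $\lambda\in\SSS$ if and only if this permutation fixes $\pm\kk$. So $\SSS$ is stable under $\mathfrak D$.

If $p\equiv2\pmod3$, each $g$ fixes exactly one pair, and the action of $\mathfrak O$ shows that $\#\SSS=(p+1)/3$. If $p\equiv1\pmod3$, the condition says that the permutation is trivial, which is stable under $\mathfrak O$. If moreover $p\equiv7\pmod8$ and $p>7$, choose $x\in\{1,2,5\}$ with $x^2\equiv p\pmod9$. Then $(p-x^2)/9$ is positive and congruent to $3$ or $6$ modulo $8$, hence a sum of three squares. This gives a quaternion of norm $p$ which is scalar modulo $3$, and so an element of $\SSS$.

For (3), write $g=m_0+m_1\pi+n_0\kk+n_1\pi\kk$. Modulo $2$, $\kappa(\lambda)$ equals $m_1$ if $m_0$ is even, and $n_1$ if $n_0$ is even. Conjugation by $\pi$ only changes signs. Conjugation by $1+\kk$ fixes $m_0,n_0$ and exchanges $m_1,n_1$ up to sign. Finally $m_1+n_1\equiv(p-1)/2\pmod2$ does not depend on $\lambda$.
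\end{proof}

\begin{lemma}\label{lem:dickson}
Let $\Gamma\subset\PGL_2(\F_p)$ be a subgroup containing $\mathfrak D$ and an element $r\in U$. Suppose that $r^4\ne1$, or that $r^2=-1$ and $\Gamma\supset\mathfrak O$. Then $\Gamma\supset\PSL_2(\F_p)$.
\end{lemma}

\begin{proof}
Otherwise, since $\Gamma$ contains a non-abelian $2$-group, Dickson's theorem shows that $\Gamma$ is dihedral or isomorphic to $S_4$. The group $\langle r,-1\rangle$ is cyclic of even order at least $4$, and its involution $\pi$ does not commute with the element $1+\kk$ of order $4$. In a dihedral group all elements of order greater than $2$ commute. So $\Gamma\simeq S_4$, which forces $r^2=-1$ and then $\Gamma=\mathfrak O$. But $\pi$ is a transposition in $\mathfrak O$, so it is not a square there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norms}]
We use throughout that $\PSL_2(\F_p)$ is transitive on $\Lambda$.

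(1) Since $\alpha^{12}=329-460\pi$, we have $\sigma^{12}\ne1$ unless $p=23$. Let $p\neq23$ and suppose $e$ is $\sigma^3$-invariant. Then so is $\SSS$, and Lemmas~\ref{lem:symmetry} and~\ref{lem:dickson} give $\SSS=\emptyset$. So $e$ alternates along each orbit, which is incompatible with period $3$. For $p=23$, take $\lambda=2+3\pi$, so that $\sigma^3\lambda=-8-5\pi$. The pairs are $(1,2+3\pi)$ and $(-3+2\pi,-\pi\bar\alpha)$, and the values of $e$ are $1$ and $0$.

(2) Here $3\nmid p+1$, so invariance under $\sigma^3$ makes $e(\lambda)+e(i\lambda)\in\{0,1,2\}$ constant on each orbit of $\sigma$. By Lemma~\ref{lem:walk}(3) the constant is $1$. Then $i\SSS=\SSS$, and Lemma~\ref{lem:dickson} gives $\SSS=\emptyset$. By Lemma~\ref{lem:symmetry}(2) this leaves $p=7$. There $\sigma^4=-1$, so $i=\pm\sigma^2$. As $e$ alternates, $e(i\lambda)=e(\lambda)$, and the constant is not $1$.

(3) Suppose the function is invariant, and put $h(\lambda)=e(\omega\lambda)-e(\lambda)\in\{0,\pm1\}$. Any three consecutive values of $h$ along an orbit of $\sigma$ have sum divisible by $3$. So $h$ is $\sigma^3$-invariant. By Lemma~\ref{lem:walk}(3), $h$ is not a non-zero constant on any orbit. Hence these sums vanish in $\Z$.

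If $3$ does not divide the order of $\sigma$, then $h$ is constant on orbits, so $h=0$ and $\omega\SSS=\SSS$. This contradicts Lemmas~\ref{lem:symmetry} and~\ref{lem:dickson}.

Otherwise $\omega$ is a power of $\sigma$. Define $\kappa':\Lambda\to\F_2$ by $\kappa'(\lambda)=\kappa(\lambda)+e(\lambda)+e(\sigma^{-1}\lambda)$. By Lemma~\ref{lem:walk}(2),
\begin{equation}\label{eq:kappa}
\kappa'(\sigma\lambda)+\kappa'(\lambda)=e(\sigma^{-1}\lambda)+e(\lambda)+e(\sigma\lambda)\quad\text{in }\F_2.
\end{equation}
The right side is $\omega$-invariant, because it is so as an integer. Thus $k(\lambda)=\kappa'(\omega\lambda)+\kappa'(\lambda)$ is invariant under $\sigma$, and hence under $\omega$. It follows that
\[
k(\lambda)=k(\lambda)+k(\omega\lambda)+k(\omega^2\lambda)=0.
\]
So $\omega$ preserves $\kappa'$. By Lemma~\ref{lem:symmetry}, $\mathfrak D$ preserves $\kappa'$ up to an additive constant. By Lemma~\ref{lem:dickson} so does $\PSL_2(\F_p)$. This group has no quotient of order $2$, so $\kappa'$ is constant. Now \eqref{eq:kappa} shows that $e$ is $\sigma^3$-invariant, contrary to (1).
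\end{proof}

\section{Construction of the theta kernel}\label{sec:kernel}

We now construct an admissible kernel for which $[V,V]$ is expressed through $e$.

Let $\Theta$ be the theta series of genus two of the Hurwitz order. It is a Siegel modular form of weight $2$ and level $\Gamma_0(2)$. It is an eigenform for the Fricke involution, since the lattice is similar to its dual. Its Fourier coefficient $a(m,r,n)$ counts the pairs $(x,y)$ of Hurwitz quaternions with $\N x=m$, $\Tr(x\bar y)=r$ and $\N y=n$. The theta series of genus one is
\[
\vartheta=1+24\vartheta',\qquad\vartheta'=\sum_{n\ge1}\sigma_1(n)(q^n-2q^{2n}).
\]
It satisfies $T_\ell\vartheta=(1+\ell)\vartheta$, $U_2\vartheta=\vartheta$ and $w\vartheta=-\vartheta$. Let $r_3(n)$ be the number of representations of $n$ as a sum of three squares.

\begin{lemma}\label{lem:coeff}
For $(m,r,n)\ne0$ we have $a(m,r,n)=24a'(m,r,n)$, where
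\[
a'(m,r,n)=\sum_{t\mid(m,r,n),\ t\text{ odd}}t\,r_3\!\left(\frac{4mn-r^2}{t^2}\right).
\]
If $3\nmid a'(m,r,n)$, then $4mn-r^2$ is three times a square. Moreover $a'(9m,3r,n)\equiv a'(m,r,n)\pmod3$.
\end{lemma}

\begin{proof}
For $mn=0$ the formula is that for $\vartheta$. Let $mn>0$ and fix $z=x\bar y$, of norm $mn$ and trace $r$. The number of possible $x$ is $24$ times the number of right ideals of norm $m$ containing $z$. Locally at $2$ there is one such ideal. At an odd prime $\ell$ they correspond to the subgroups of given index in the cokernel of the matrix $z$. There are $1+\ell+\dots+\ell^j$ of these, where $\ell^j$ is the largest power dividing $m$, $n$ and $z$. Summing over $z$ gives the formula. The congruences follow from $r_3(n)\equiv\#\{k\in\Z:3k^2=n\}\pmod3$, which one gets by permuting coordinates cyclically.
\end{proof}

Consider a point of $X\times X$, given by triples $(E_i,C_i,\phi_i)$ for $i=1,2$. Suppose that some scalar multiple $\lambda$ of $\phi_1\phi_2^{-1}$ inverts the Weil pairing. This condition depends only on the component, and we write $\mathbf 1$ for its indicator function. The surface
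\[
A=(E_1\times E_2)/\{(\lambda x,x):x\in E_2[p]\}
\]
is principally polarized \cite{FK}, and $C_1\times C_2$ gives it a $\Gamma_0(2)$-structure. Its differentials are identified with those of $E_1\times E_2$. Evaluating $\Theta$ at $A$ defines a modular form $\Theta_p$ of weight $(2,2)$ on $X\times X$, which we take to be zero where $\mathbf 1=0$. It is invariant under the diagonal action of $\PGL_2(\F_p)$, and up to sign under $w\otimes w$. Put
\[
\K=\frac1{24}\bigl(\Theta_p-\mathbf 1\cdot\vartheta\otimes\vartheta\bigr),\qquad
D=\begin{cases}T_3-4&\text{if }p\equiv13,23\pmod{24},\\ T_3+4w&\text{if }p\equiv5\pmod{24},\\ 1+w&\text{if }p\equiv7\pmod{24}.\end{cases}
\]

\begin{prop}\label{prop:admissible}
$\K$ is a kernel, and $(D\otimes1)\K$ is admissible.
\end{prop}

\begin{proof}
Fix a basis of $\Om/p$ and a primitive $p$-th root of unity $\zeta$. For $k_1,k_2\in\F_p^\times$, take the Tate curves with parameters $q_i=t_i^p$ and $C_i=\mu_2$. Let $\phi_1$ send the basis to $(\zeta^{k_1},t_1)$, and let $\phi_2$ send it to $(t_2,\zeta^{k_2})$. These cusps meet every component of $X\times X$. We have $\mathbf 1=1$ exactly when $k_1k_2=k^2$ is a square. In that case $A$ is the quotient of $\mathbb G_m^2$ by $(t_1,\zeta^k)$ and $(\zeta^k,t_2)$, so
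\begin{equation}\label{eq:qexp}
\Theta_p=\sum_{m,r,n}a(m,r,n)\,\zeta^{kr}t_1^mt_2^n.
\end{equation}
By Lemma~\ref{lem:coeff} and the $q$-expansion principle, $\K\in M\otimes M$.

In each variable, $T_\ell$ replaces the coefficient $c_k(m)$ at the cusp $k$ by $c_{k/\ell}(\ell m)+\ell c_{\ell k}(m/\ell)$. So $(T_\ell\otimes1)\Theta_p$ has the shape \eqref{eq:qexp}, with $k^2=k_1k_2/\ell$ and with coefficients
\[
a(\ell m,r,n)+\ell\,a(m/\ell,r/\ell,n).
\]
Substituting the formula of Lemma~\ref{lem:coeff} shows that this is symmetric in $m$ and $n$. Hence $(T_\ell\otimes1)\Theta_p=(1\otimes T_\ell)\Theta_p$. The same clearly holds for $\mathbf 1\cdot\vartheta\otimes\vartheta$, so $\K$ is a kernel.

Next, $U_2$ replaces $c_k(m)$ by $c_{k/2}(2m)$. By Lemma~\ref{lem:coeff}, $a(2m,2r,2n)=a(m,r,n)$, and $a(2m,r,2n)=0$ for odd $r$. So $U_2\otimes U_2$ fixes $\K$. For a cuspidal newform $f$ of odd level, the eigenvalues of $U_2$ on $M_f$ have complex absolute value $\sqrt2$. Therefore $\K_f=0$ for such $f$.

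Finally, consider the pull-backs of $\vartheta$ under $(E,C,\phi)\mapsto(E,C)$ and under $(E,C,\phi)\mapsto(E/\phi(l),C)$, for lines $l\subset\Om/p$. Let $\mathcal V$ be the span of their restrictions to the components of $X$. By \eqref{eq:qexp}, the constant terms of $\Theta_p$ in the second variable lie in $\mathcal V$ at the cusps used above. By the symmetries of $\Theta_p$, the same holds at all cusps. On $\mathcal V$ the operators $T_3$ and $w$ act as $4$ and $-1$, followed by the exchange of components when $3$, respectively $2$, is not a square modulo $p$. So $D$ kills $\mathcal V$ in each of the three cases. Hence the kernel $(D\otimes1)\K$ is cuspidal in the second variable, and it has no Eisenstein component.
\end{proof}

Define a linear form $B:R\to W/3$ by $B(r)=\K(rV,V)$. The class in $G$ of an element of $\Lambda$ determines it up to sign. So we may view $e$ as a function on $G$, equal to zero outside the image of $\Lambda$. The class of $\sigma$ in $G$ is $\alpha^2$.

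\begin{prop}\label{prop:values}
For all $\gamma\in G$,
\[
B(\gamma)=B(T_3^2\gamma)=e(\gamma)+e(\alpha^{-2}\gamma),\qquad B(T_3\gamma)=e(\alpha^{-1}\gamma).
\]
\end{prop}

\begin{proof}
We work modulo $3$, where $\vartheta$ is the Hasse invariant. Dividing by it, we view forms as functions on the ordinary locus. Let $\theta=q\,d/dq$, and let $\Fr$ be pull-back by Frobenius in the first variable. The differential of $\vartheta$ is $\pm ds'/(1-s'^2)$, so $V$ is the functional $f\mapsto\theta f(P)$. Put
\[
\Phi_j=\theta_1\theta_2(T_3^j\otimes1)\K,\qquad\Psi=\theta_2^2\K.
\]
Then $B(T_3^j\gamma)=\Phi_j(\gamma P,P)$. Also, Frobenius sends $\gamma P$ to $\alpha\gamma P$.

\medskip
\noindent{\bf Two identities.} By Lemma~\ref{lem:coeff}, the terms which survive modulo $3$ in the expansion of $\K$ have $4mn-r^2=3l^2$ for an integer $l$. If $3\nmid mn$, this gives $mn\equiv1\pmod 3$. If $3\mid m$, it gives $3\mid r$ and $mn/3\equiv l^2\pmod 3$.

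Let $\Sigma_0,\Sigma_1,\Sigma_2$ be the parts of $\sum a'(m,r,n)\zeta^{kr}t_1^mt_2^n$ with $3\nmid n$ and with $v(m)=0$, $v(m)=1$ and $v(m)\ge2$ respectively. The operator $\Fr$ substitutes $(3k_1,t_1^3)$ for $(k_1,t_1)$. So
\[
\Phi_0=\Sigma_0,\qquad\Fr\Phi_1=\Sigma_1,\qquad\Psi+\mathbf 1\cdot\theta^2\vartheta'(q_2)=\Sigma_0+\Sigma_1+\Sigma_2.
\]
The last congruence of Lemma~\ref{lem:coeff} shows that $\Fr^2(\Sigma_0+\Sigma_1+\Sigma_2)=\Sigma_2$, and that $\Phi_2=\Sigma_0$. Therefore
\begin{equation}\label{eq:identities}
\Phi_2=\Phi_0,\qquad\Fr\Phi_1=\Psi-\Fr^2\Psi-\Phi_0.
\end{equation}

\medskip
\noindent{\bf The Hessian at $E_0\times E_0$.} The formal deformation space of the reduction of $E_0^2$, with the product polarization and the subgroup $C\times C$, has Serre--Tate coordinates $\mathsf q_{11},\mathsf q_{12},\mathsf q_{22}$. Its origin is $E_0^2$. The derivations $\theta_{ij}=\mathsf q_{ij}\,\partial/\partial\mathsf q_{ij}$ are dual, under the Kodaira--Spencer map, to products of the canonical differentials \cite[Theorem 3.7.1]{Katz}. So they come from the operators on $3$-adic Siegel modular forms which multiply the coefficient of index $(m,r,n)$ by $m$, $r$ and $n$ \cite[III.9]{FC}.

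We compute the second derivatives of $\Theta/24$ modulo $3$ on the locus of products, by $q$-expansions. On that locus $\Theta=\vartheta\otimes\vartheta$, so $\theta_{11}\theta_{22}(\Theta/24)=24\,\theta\vartheta'\otimes\theta\vartheta'$ vanishes. The same holds for $\theta_{12}^2$, because $r^2\equiv mn$ on the surviving terms. The derivatives $\theta_{11}\theta_{12}$ and $\theta_{12}\theta_{22}$ vanish by the symmetry $r\mapsto-r$.

There remain $\theta_{11}^2$ and $\theta_{22}^2$, which give $\theta^2\vartheta'$ in the first and second variable. Ramanujan's congruence $\tau(n)\equiv n^2\sigma_1(n)\pmod 3$ gives
\[
\theta^2\vartheta'\equiv\Delta(q)+\Delta(q^2)\equiv\frac1{j(E)}+\frac1{j(E/C)}.
\]
At $E_0$ this equals $2/8000\equiv1$. So the Hessian of $\Theta/24$ at $E_0^2$, in the basis $\theta_{11},\theta_{12},\theta_{22}$, is $\mathrm{diag}(1,0,1)$ modulo $3$.

\medskip
\noindent{\bf The values at $(\gamma P,P)$.} We have $\mathbf 1(\gamma P,P)=1$ exactly when $\gamma$ is the class of some $\lambda\in\Lambda$. Assume this, and let $(\mu,\nu)$ be a pair for $\lambda$. The endomorphism
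\[
g=\begin{pmatrix}\mu&-\nu\\\bar\nu&\bar\mu\end{pmatrix},\qquad\text{with adjoint}\quad g^\dagger=\begin{pmatrix}\bar\mu&\nu\\-\bar\nu&\mu\end{pmatrix},
\]
of $E_0^2$ satisfies $g^\dagger g=p$, has kernel $\{(\lambda x,x)\}$, and preserves $C\times C$. So it identifies $A$ with $E_0^2$, polarization and level structure included.

The ring $\Om$ acts on the \'etale $3$-adic Tate module of the reduction of $E_0$ through its completion at $\bar\alpha$. Let $(x_1,x_2)$ and $(y_1,y_2)$ be the rows of $g^\dagger$ in that completion. By the functoriality of Serre--Tate parameters \cite[Theorem 2.1]{Katz}, the deformation of $E_0\times E_0$ with parameters $(\mathsf q_1,\mathsf q_2)$ gives the deformation of $A$ with
\[
\mathsf q_{ij}=\mathsf q_1^{x_ix_j/p}\,\mathsf q_2^{y_iy_j/p}.
\]
The change of canonical differentials multiplies $\Theta$ by $p^{\pm2}\equiv1\pmod3$. Reading off the Hessian and subtracting the contribution of $\vartheta\otimes\vartheta$, we get
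\[
\Phi_0(\gamma P,P)=x_1^2y_1^2+x_2^2y_2^2,\qquad\Psi(\gamma P,P)=y_1^4+y_2^4-1.
\]
For an invertible matrix over $\F_3$ these equal $x_1^2x_2^2+y_1^2y_2^2$ and $y_1^2y_2^2$ respectively. Now $x_1^2x_2^2=e(\lambda)$ by definition, and $y_1^2y_2^2=e(\sigma^{-1}\lambda)$ by Lemma~\ref{lem:walk}(1). Hence
\[
\Phi_0(\gamma P,P)=e(\gamma)+e(\alpha^{-2}\gamma),\qquad\Psi(\gamma P,P)=e(\alpha^{-2}\gamma).
\]
These formulas hold trivially when $\mathbf 1(\gamma P,P)=0$. By \eqref{eq:identities}, $\Phi_1(\alpha\gamma P,P)=-2e(\gamma)=e(\gamma)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $u\ne u_1$. Put $t=\alpha+\alpha^{-1}$, so that $2\Xi=T_3-t$. Proposition~\ref{prop:values} says that $B(\gamma)=B(T_3^2\gamma)=B(tT_3\gamma)$. Hence
\[
B(2\Xi\,T_3\gamma)=0,\qquad B(2\Xi\gamma)=B\bigl((1-t^2)T_3\gamma\bigr).
\]
By \eqref{eq:logZ}, $w$ acts on $V$ as $\pi$. Let $D_0=-4$, $4\pi$ or $1+\pi$ in the three cases of the definition of $D$. For the admissible kernel $(D\otimes1)\K$, the value of $2\Xi[V,V]$ at $\alpha\gamma$ is then
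\[
-\bigl(D_0(\alpha^{-2}+1+\alpha^2)\,e\bigr)(\gamma)\pmod 3,
\]
where $G$ acts on functions by translation. Apply Proposition~\ref{prop:dichotomy} to this kernel.

In case (1) we get $(\sigma^3-1)D_0e=0$. If $p\not\equiv7\pmod{24}$, then $D_0$ is invertible, and this contradicts Theorem~\ref{thm:norms}(1). If $p\equiv7\pmod{24}$, then $\pi\in G$ is the class of an element $i\in U$ of order $4$, and this contradicts Theorem~\ref{thm:norms}(2).

In case (2) we have $p\equiv2\pmod3$, so $D_0$ is invertible. We get $(\omega-1)(\sigma^{-1}+1+\sigma)e=0$, which contradicts Theorem~\ref{thm:norms}(3).

Therefore $db^2/a^4=2400/2401$, that is, $d=6$ and $b/a^2=\pm20/49$.
\end{proof}

\section{Examples}\label{sec:examples}

We apply Theorem~\ref{thm:main} to the four fields of \cite{PV2} in which $2$ does not split. We rely on the following results, obtained there by computation in the proofs of Theorems 5.1 to 5.4.

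Let $d\in\{6,10,11,19\}$ and $p>19$, with $p\ne23,139$ if $d=10$. Let $(a,b,c)$ be a non-trivial primitive solution of \eqref{eq:main}, and let $\bar\rho$ be the extension of $\bar\rho_{E_{a,b},p}\otimes\chi$ to $\Gal_\Q$.
\begin{enumerate}
\item[(a)] If $\bar\rho$ is absolutely irreducible, it arises from a newform attached to $(\pm1,0,1)$ or, when $d=6$, to $(\pm7,\pm20,1)$.
\item[(b)] $\bar\rho$ is absolutely irreducible if $d=10$ and $p\ne31,37$, or if $d=19$ and $p\ne31,43,113,115597$.
\end{enumerate}
For $d=6$, the isogenies \eqref{eq:velu} show that each $E_{\pm7,\pm20}$ is $K$-isogenous to $E_{\pm1,0}$. So in the situation of (a), the congruence assumed in Theorem~\ref{thm:main} holds, as explained in Section~\ref{sec:obstruction}.

\subsection{The cases $d=6$ and $d=11$}

\begin{thm}\label{thm:6and11}
Let $p>19$ be prime. The only non-trivial primitive solutions of $x^4-6y^2=z^p$ are $(\pm7,\pm20,1)$, and $x^4-11y^2=z^p$ has none.
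\end{thm}

\begin{proof}
The non-trivial solutions with $c=\pm1$ are the stated ones \cite[Section 1]{PV2}. Suppose $c\ne\pm1$. Neither $2$ nor $3$ splits in $K$, so $c$ is prime to $6$. Hence $E_{a,b}$ has multiplicative reduction at a prime of characteristic greater than $3$.

By \cite[Propositions 3.2 and 3.4]{Ell}, for such a $\Q$-curve and $p>13$ the projective representation of $\Gal_\Q$ is irreducible, and its image does not lie in the normalizer of a split Cartan subgroup. Being odd, $\bar\rho$ is then absolutely irreducible, and (a) applies.

If $p\equiv1,3\pmod8$, the newforms in (a) have image in the normalizer of a split Cartan subgroup, a contradiction. If $p\equiv5,7\pmod8$, Theorem~\ref{thm:main} gives $d=6$ and $(a,b)=(\pm7,\pm20)$. Then $c=1$, again a contradiction.
\end{proof}

\subsection{The cases $d=10$ and $d=19$}

\begin{thm}
Let $p>19$ be prime. The equation $x^4-10y^2=z^p$ has no non-trivial primitive solution if $p\ne23,31,37,139$. The equation $x^4-19y^2=z^p$ has none if $p\ne31,43,113,115597$.
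\end{thm}

\begin{proof}
For $p\equiv1,3\pmod8$ this is \cite[Theorems 5.2 and 5.4]{PV2}. For $p\equiv5,7\pmod8$ it follows from (b), (a) and Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The excluded primes are all inherited from \cite{PV2}; Theorem~\ref{thm:main} adds none. It also applies to negative $d$, where it replaces the analytic bounds needed in Ellenberg's method by $p\ge7$.
\end{remark}

\end{document}
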